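# A Characterization of Invariant Connections Without Transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanusch's generalization of Wang's theorem describes invariant connections by data on submanifolds transversal to the orbits. Near a fixed point, such a submanifold is as large as the base manifold. We prove a characterization theorem that admits non-transversal patches. For every action with compact stabilizers, their dimension can be taken to be the cohomogeneity $c$, and for a proper action two copies of $\mathbb R^c$ suffice. The only new condition is a vanishing condition of finite order along the codimension one strata of the orbit space. The dimension $c$ is optimal, and compactness of the stabilizers cannot be dropped. For proper actions, we also determine which invariant connections on the principal stratum extend to the whole bundle.

## 1 Introduction

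The symmetry reduction of a gauge theory starts from the connections on a principal fibre bundle $(P,\pi,M,S)$ that are invariant under a Lie group $(G,\Phi)$ of automorphisms. If the induced action $\varphi$ on $M$ is transitive, Wang [16] describes them by linear maps $\mathfrak g\to\mathfrak s$. Harnad, Shnider and Vinet [8] treat actions with one orbit type. Arbitrary actions are covered by the characterization theorem of Hanusch [6, Section 8], [7]. It identifies invariant connections with *reduced connections*, which are maps $\mathfrak g\times TP_\alpha\to\mathfrak s$ on submanifolds $P_\alpha\subseteq P$ (patches) subject to two algebraic conditions.

These patches must be transversal to the orbits. A patch over $m$ thus has dimension at least $\operatorname{codim}Gm$, and at a fixed point no variable is eliminated. For the adjoint action of a compact group, one needs $\dim G$ variables although the orbit space has dimension $\operatorname{rank}G$. Hanusch shows by an example that transversality cannot simply be omitted. He also asks when an invariant connection on a dense open union of orbits extends to $P$, and singles out the principal stratum of a compact group [6, Sections 8.4 and 9].

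Our main result, Theorem 4.5, applies to every Lie group of automorphisms. It allows one to replace a transversal submanifold by normal spaces of orbits of any subgroup acting properly on it. For trivial subgroups, it is Hanusch's theorem for coverings by sections. The principal conclusions of the paper are as follows.

**Theorem.** *Let $M$ be connected, let $S$ be any Lie group, and let $c$ be the least codimension of a $\varphi$-orbit.*

1. *Let $\varphi$ be proper. Fix a complete invariant metric, and write $\nu_x$ for the normal space of $Gx$ at $x$. For almost every $x$, and then almost every $x'$, the invariant connections are in bijection with those reduced connections along*
$$\exp\colon\nu_x\sqcup\nu_{x'}\cong\mathbb R^c\sqcup\mathbb R^c\longrightarrow M$$
*that fulfil the wall condition of Definition 4.2.*
2. *In the same situation, an invariant connection over the principal stratum extends to $P$ iff its reduction extends smoothly to $\nu_x$ and fulfils the wall condition.*
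3. *If the stabilizers are merely compact, a bijection as in 1 holds for a countable family of $c$-dimensional patches. With patches of dimension at most $c+1$, the wall condition can be omitted.*
4. *No countable family of patches of dimension less than $c$ meets all orbits. Without compactness of the stabilizers, patches of dimension $\dim M$ can be necessary even if there are only finitely many orbits.*

In particular, strata of codimension at least two in the orbit space impose no conditions beyond Hanusch's two.

The closest earlier results concern special actions. For $c=1$, smoothness at a singular orbit was characterized by Eschenburg and Wang [3] and by Verdiani and Ziller [15]. Our wall condition is their criterion with parameters. For polynomial equivariant maps on a reductive Lie algebra, Khoroshkin, Nazarov and Vinberg [10, Theorem 2] proved that divisibility conditions along the root hyperplanes suffice. For polar actions, Mendes [11] showed that Weyl-invariant tensors of a section admit invariant extensions. The theorems of Schwarz [14] and Poénaru [13] describe smooth equivariant maps of compact groups through polynomial generators. We need neither a section nor generators.

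Our proof rests on the classical fact that the focal points of a submanifold are, in a precise sense, all real (cf. Warner [17]). This makes division by the Jacobian of the normal exponential map possible as soon as it is possible off a small set. Derivatives are then recovered by Cramer's rule, as in Glaeser's composite function theorem for analytic maps [4].

Section 2 fixes the notations. Section 3 contains the analytic tools and the construction of the patches. In Section 4 we prove the main theorem, and Section 5 treats particular cases and sharpness.

## 2 Preliminaries

### 2.1 Notations

Manifolds and Lie groups are smooth, Hausdorff and second countable. The group $Q=G\times S$ acts on $P$ by $L_qp=q\cdot p=gps^{-1}$ for $q=(g,s)$. The fundamental vector fields of $X\in\mathfrak g$ and $\sigma\in\mathfrak s$ are $\tilde X$ and $\tilde\sigma$. A map $b\colon N\to M$ is *transversal* at $n$ iff $db(T_nN)+\mathfrak g\cdot b(n)=T_{b(n)}M$.

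A subset of a $d$-manifold is *thin* iff its $(d-1)$-dimensional Hausdorff measure is zero. For $d\le1$ this means that it is empty. We use the following elementary facts.

- Countable unions of submanifolds of codimension at least two are thin.
- The product of a thin set with a manifold is thin.
- A smooth map sends a thin subset of a $d$-manifold to a thin set if the target has dimension $d$, and to a null set if it has dimension $d-1$.

### 2.2 Invariant Connections

**Definition 2.1.** Let $\tau_\alpha\colon N_\alpha\to P$ be smooth maps, called *patches*. A *reduced connection* is a family of smooth maps $\psi_\alpha\colon\mathfrak g\times TN_\alpha\to\mathfrak s$, linear on each $\mathfrak g\times T_nN_\alpha$, with the following properties. Whenever $p=\tau_\beta(n')=q\cdot\tau_\alpha(n)$ for $q=(g,s)$, then for all $X\in\mathfrak g$, $\sigma\in\mathfrak s$, $w\in T_nN_\alpha$ and $w'\in T_{n'}N_\beta$:

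(i) $\tilde X(p)+d\tau_\beta(w')-\tilde\sigma(p)=dL_q\,d\tau_\alpha(w)$ implies $\psi_\beta(X,w')-\sigma=\operatorname{Ad}_s\psi_\alpha(0,w)$;

(ii) $\psi_\beta(\operatorname{Ad}_gX,0_{n'})=\operatorname{Ad}_s\psi_\alpha(X,0_n)$.

An invariant connection $\omega$ satisfies $L_q^*\omega=\operatorname{Ad}_s\omega$. Therefore
$$\psi^\omega_\tau(X,w):=\omega\big(\tilde X+d\tau(w)\big)$$
defines a reduced connection for every family of patches.

**Theorem 2.2** (Hanusch [6, Section 8.2], [7]). *Suppose that the $\tau_\alpha$ are injective immersions, that the maps $\pi\circ\tau_\alpha$ are transversal everywhere, and that their images together meet every orbit. Then $\omega\mapsto\{\psi^\omega_{\tau_\alpha}\}$ is a bijection from the invariant connections onto the reduced connections.*

If $\hat\tau(n)=q(n)\cdot\tau(\kappa(n))$ for smooth maps $\kappa$ and $q=(g,s)$, the product rule gives
$$\psi^\omega_{\hat\tau}(X,w)=\operatorname{Ad}_s\Big(\psi^\omega_\tau\big(\operatorname{Ad}_{g^{-1}}X+g^{-1}dg(w),\,d\kappa(w)\big)-s^{-1}ds(w)\Big).\tag{1}$$

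**Definition 2.3.** Let $\omega$ be an invariant connection over an open invariant set $M^\circ\subseteq M$, and let $b\colon N\to M$ be smooth. For a local lift $\tau$ of $b$ to $P$, the map $\psi^\omega_\tau$ is defined over $b^{-1}(M^\circ)$. We call $\omega$ *smooth along $b$ at $n$* iff, near $n$, it is the restriction of a smooth fibrewise linear map defined over a whole neighbourhood of $n$.

**Remark 2.4.** By (1), this property does not depend on the lift, and it passes from $b$ to every map of the form $g(\cdot)\,b(\kappa(\cdot))$.

Suppose that $M^\circ$ is dense and that $\omega$ is smooth along transversal submanifolds $V_\alpha$ which together meet every orbit. Local sections of the submersions $G\times V_\alpha\to M$ then show that $\omega$ is smooth along $\mathrm{id}_M$. Hence $\omega$ extends to a connection on $P$. By density, this extension is unique and invariant.

### 2.3 Proper Actions

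Let a Lie group $K$ act properly on a connected $n$-manifold $V$, and let $c$ be the least codimension of an orbit. Fix a complete invariant Riemannian metric, which exists by [9]. Write $\nu_m$ for the normal space of $Km$ at $m$, and define the *depth* of $m$ as $c-\dim\nu_m^{K_m}$. The slice theorem and the principal orbit theorem [2, Chapter 2] give the following.

- Orbits are closed submanifolds, and $V$ is a countable union of disjoint invariant submanifolds $T$, the *strata*. Near $m\in T$, the stratum consists of the orbits through $\exp_m w$ for small $w\in\nu_m^{K_m}$.
- Orbit type and depth $d$ are constant on $T$, and $T\to T/K$ is a submersion onto a manifold of dimension $c-d$.
- The points of depth zero are those of principal orbit type. They form the open stratum $V_0$, whose complement is a null set.
- The depth of $m$ is the cohomogeneity of $K_m$ on the orthogonal complement of $\nu_m^{K_m}$ in $\nu_m$.

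Points of depth one are called *wall points*. At a wall point we have
$$\nu_m=\mathbb R^k\oplus\mathbb R^{c-1},\qquad k\ge1,\tag{2}$$
where $K_m$ is transitive on the unit sphere of the first summand and trivial on the second.

For $x\in V_0$, the normal exponential map of $Kx$ is
$$E\colon K/K_x\times\nu_x\to V,\qquad(gK_x,\xi)\mapsto g\exp\xi.$$
We call $\xi\in\nu_x$ *focal* iff $E$ is singular at $(K_x,\xi)$. Thus $\xi$ is non-focal iff $\exp|_{\nu_x}$ is transversal to the $K$-orbits at $\xi$. In that case it is also an immersion at $\xi$.

## 3 Normal Coverings

### 3.1 Focal Points and Division

We use the Malgrange preparation theorem and the Mather division theorem [5, Chapter IV]. Let $J(t,z)$ be smooth, and let $J(t,0)$ vanish at $t=0$ to exact order $d$. Then near the origin $J$ is a nowhere vanishing smooth function times
$$p(t,z)=t^d+\sum_{i<d}a_i(z)t^i,\qquad a_i\text{ smooth},\quad a_i(0)=0.$$
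Moreover, near the origin every smooth function can be written as $hp+\sum_{i<d}r_i(z)t^i$ with $h$ and the $r_i$ smooth.

We call a function $J$ *hyperbolic* iff each of its zeros is the centre of such coordinates in which all roots of $p(\cdot,z)$ are real for all small $z$. For division by hyperbolic polynomials in general, see [1].

**Lemma 3.1.** *Let $J$ be hyperbolic on $Y$, let $A\subseteq Y$ be closed and thin, and let $u$ be smooth on $Y\setminus A$. If $Ju$ extends smoothly to $Y$, then so does $u$.*

*Proof.* The claim is local, and trivial where $J\ne0$. Near a zero of $J$, divide the extension of $pu$ by $p$ to obtain $pu=hp+r$ with $\deg_tr<d$. Work in a box $I\times B$ such that all roots of $p(\cdot,z)$ lie in $I$ for $z\in B$.

Since $A$ is thin, the segment $I\times\{z\}$ misses $A$ for almost every $z$. For such $z$, the polynomial $r(\cdot,z)=(u-h)p$ has at least $d$ zeros counted with multiplicity, so it vanishes. Hence $r=0$ by continuity, and $h$ extends $u$. ∎

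In the next two statements, $E\colon Y\to V$ is the normal exponential map of a closed submanifold $O$ of a connected complete Riemannian $n$-manifold $V$. Every point is joined to $O$ by a shortest geodesic, which is normal to $O$. Therefore every compact subset of $V$ is the image of a compact subset of $Y$.

**Lemma 3.2.** *The Jacobian determinant of $E$, taken in any charts, is hyperbolic. It vanishes only to finite order along the rays of $Y$.*

*Proof.* The map $E$ is regular on the zero section. Near a critical point, write normal vectors as $t\,u(z)$, where $u$ parametrizes the unit normal bundle and the critical point is $(t_0,0)$. A prime denotes $\partial_t$.

The Jacobi fields $\partial E/\partial z_i$ are orthogonal to the geodesics $t\mapsto E(tu(z))$. In parallel orthonormal frames they form an $(n-1)\times(n-1)$ matrix $D(t,z)$, and the Jacobian is $\det D$ up to a nowhere vanishing factor.

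The Wronskian $D^TD'-D'^TD$ is constant in $t$. It vanishes at $t=0$ because the second fundamental form of $O$ is symmetric. Also $\ker D\cap\ker D'=0$, since the Jacobi fields are linearly independent. Therefore
$$(D'+iD)^*(D'+iD)=D'^TD'+D^TD>0,$$
so $\det(D'+\lambda D)$ is not the zero polynomial in $\lambda$. Choose a real $\lambda$ such that $B=D'+\lambda D$ is invertible near $(t_0,0)$. Then $Z=DB^{-1}$ is symmetric, and
$$Z'=1-Z(\lambda+B'B^{-1}).$$
In particular, $\langle Z'v,v\rangle=|v|^2$ for $v\in\ker Z$.

Let $d=\dim\ker Z(t_0,0)$. Write $Z$ in blocks with respect to this kernel and its orthogonal complement, and put $C=Z_{11}-Z_{12}Z_{22}^{-1}Z_{21}$. This is a symmetric $d\times d$ matrix with
$$C(t_0,0)=0,\qquad C'(t_0,0)=1.$$
Up to a nowhere vanishing factor, the Jacobian is $\det C$. On the ray $z=0$ it thus vanishes to exact order $d$.

For small $\epsilon$, and then small $z$, the matrix $C(t,z)$ has positive definite derivative on $[t_0-\epsilon,t_0+\epsilon]$. It is negative definite at the left end and positive definite at the right end. Each of its ordered eigenvalues therefore vanishes exactly once, so $\sum_t\dim\ker C(t,z)=d$. A determinant vanishes at least to the order of the corank. Hence the prepared polynomial of degree $d$ has $d$ real roots, counted with multiplicity. ∎

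**Proposition 3.3.** *Let $\Omega\subseteq V$ be open, and let $A\subseteq\Omega$ be relatively closed with $E^{-1}(A)$ thin. Let $F$ be a smooth function or 1-form on $\Omega\setminus A$. If $E^*F$ extends smoothly to $E^{-1}(\Omega)$, then $F$ extends smoothly to $\Omega$.*

*Proof.* We may assume that $\Omega$ is a chart domain. Call a smooth function $f$ on $\Omega\setminus A$ *good* iff $f\circ E$ extends smoothly to $E^{-1}(\Omega)$.

Suppose that $E^*(\sum_if_i\,dx_i)$ extends smoothly. By Cramer's rule, so does $J\cdot(f_i\circ E)$, where $J$ is the Jacobian in a chart of $Y$. By Lemmas 3.1 and 3.2, each $f_i$ is good. Applied to $df$, this shows that partial derivatives of good functions are good. It remains to prove that a good function $f$ extends smoothly.

Let $B$ be a coordinate ball with compact closure in $\Omega$. This closure is the image of a compact subset of $E^{-1}(\Omega)$. Hence $f$ and its partial derivatives of all orders are bounded on $B\setminus A$.

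The set $A=E(E^{-1}(A))$ is thin. For $a\in B\setminus A$, its radial projection from $a$ is therefore a null set, so the segment $[a,b]$ misses $A$ for a dense set of $b\in B$. Let $h$ be $f$ or one of its derivatives. Taylor's formula along these segments gives
$$|h(b)-h(a)|\le C_h|b-a|,\qquad|h(b)-h(a)-d_ah(b-a)|\le C_h|b-a|^2.$$
By continuity, both estimates hold for all $a,b\in B\setminus A$. The first shows that every $h$ extends continuously to $B$. The second then shows that the extension is $C^1$, with the extended derivatives as its derivatives. So the extension of $f$ is smooth. ∎

### 3.2 Generic Base Points

We return to the proper action of Subsection 2.3.

**Definition 3.4.** Let $x,x'\in V_0$.

1. A vector $\xi\in\nu_x$ is a *simple crossing* iff $m=\exp\xi$ is a wall point and, with respect to (2),
$$\exp_m(re_1,y)=g(r,y)\exp\kappa(r,y)\tag{3}$$
for small $(r,y)\in\mathbb R\times\mathbb R^{c-1}$. Here $g$ is a smooth $K$-valued map, and $\kappa$ is a diffeomorphism onto a neighbourhood of $\xi=\kappa(0)$ in $\nu_x$.
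2. The point $x$ is *generic* iff every $\xi\in\nu_x$ outside a thin set is a simple crossing or satisfies $\exp\xi\in V_0$.
3. The pair $(x,x')$ is *admissible* iff every $\xi\in\nu_x$ outside a thin set is non-focal, or is a simple crossing, or satisfies $\exp\xi\in K\exp\xi'$ for a non-focal $\xi'\in\nu_{x'}$.

The left side of (3) is transversal to the $K$-orbits for $r\ne0$. Thus $\kappa(r,y)$ is non-focal for $r\ne0$.

**Lemma 3.5.** *Almost every $x$ is generic. If $x$ is generic, then $(x,x')$ is admissible for almost every $x'$.*

*Proof.* The case $c=0$ is trivial, so let $c\ge1$.

*Step 1: the vectors ending in a stratum.* Let $\mathcal N=\bigcup_m\nu_m\subseteq TV$. Put $\iota(\xi)=-\dot\gamma_\xi(1)$, where $\gamma_\xi(t)=\exp t\xi$. This is an involutive diffeomorphism of $TV$. It preserves $\mathcal N$, because $\langle\dot\gamma_\xi,X\rangle$ is constant for every Killing field $X$.

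Over a stratum $T$ of depth $d$, the set $\mathcal N|_T$ is a vector bundle whose total space has dimension $n+c-d$. Consequently
$$W_T:=\{\xi\in\mathcal N|_{V_0}:\exp\xi\in T\}=\iota(\mathcal N|_T)\cap TV_0$$
is a submanifold of dimension $n+c-d$. By Sard's theorem, almost every $x$ is a regular value of all the foot point maps $W_T\to V_0$. For such $x$, the set $W_T\cap\nu_x$ is a submanifold of codimension $d$ in $\nu_x$. The strata with $d\ge2$ therefore contribute a thin set.

Next consider the map between manifolds of equal dimension
$$\beta_T\colon W_T\to V_0\times T/K,\qquad\xi\mapsto(\text{foot point of }\xi,\ K\exp\xi).$$
In terms of $\eta=\iota(\xi)\in\nu_m$, it reads $\eta\mapsto(\exp\eta,Km)$. The second component is a submersion whose fibres are the normal bundles of the orbits in $T$. So $\xi$ is critical for $\beta_T$ iff $\eta$ is critical for the normal exponential map of $Km$.

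By Lemma 3.2, such $\eta$ are isolated on each ray. The critical set of $\beta_T$ is thus null in $W_T$. By Fubini's theorem, it meets $W_T\cap\nu_x$ in a null set of that manifold for almost every $x$. For $d=1$, this intersection is thin in $\nu_x$.

*Step 2: for $d=1$, a non-critical $\xi\in W_T\cap\nu_x$ is a simple crossing.* Let $m=\exp\xi$. For $\zeta\in\nu_x$ near $\xi$, the slice theorem gives smooth maps $a,v,y$ with
$$\exp\zeta=a(\zeta)\exp_m\big(v(\zeta),y(\zeta)\big),\qquad a(\zeta)\in K,\quad v(\xi)=0,\quad y(\xi)=0.$$
Since $\beta_T$ is a local diffeomorphism at $\xi$, the set $\{v=0\}=W_T\cap\nu_x$ is locally a hypersurface on which $y$ is a chart. Let $t$ be a defining function for it.

The vector $\dot\gamma_\xi(1)\in\nu_m$ is not tangent to $T$. Otherwise $K_m$ would fix $\gamma_\xi$, giving $K_m\subseteq K_x$. Since $K_x$ fixes $\xi$, we would get $K_m=K_x$, and $m$ would be principal.

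Hence $d_\xi v\ne0$, and $v=tw$ for a smooth map $w$ with $w(\xi)\ne0$. Write $w/|w|=l\,e_1$ with $l$ smooth and $K_m$-valued, and put $r=t|w|$. Then $(r,y)$ is a chart at $\xi$, and $\exp\zeta=a\,l\exp_m(re_1,y)$. This is (3), and the first claim follows.

*Step 3: the second base point.* Take $T=V_0$. Let $R\subseteq V_0\times V_0$ be the open set of pairs $(x',m)$ such that $(x',Km)=\beta_T(\xi')$ for some non-critical $\xi'$. Such a $\xi'\in\nu_{x'}$ is non-focal. For fixed $m$, the normal exponential map of $Km$ is surjective. So by Sard's theorem and Step 1, $(x',m)\in R$ for almost every $x'$.

By Lemma 3.2, the focal vectors in $\nu_x$ lie in countably many hypersurfaces, given locally by $\partial_t^jJ=0\ne\partial_t^{j+1}J$ with $J$ the Jacobian and $t$ the radial coordinate. Their $(c-1)$-dimensional Hausdorff measure is therefore $\sigma$-finite. By Fubini's theorem, for almost every $x'$ the focal vectors $\xi$ with $\exp\xi\in V_0$ and $(x',\exp\xi)\notin R$ form a thin set. If $x$ is generic, then $(x,x')$ is admissible. ∎

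**Definition 3.6.** A *symmetric transversal* is a pair $(V,K)$ as follows. The set $V\subseteq M$ is a connected, immersed, transversal submanifold. The group $K\subseteq G$ is a Lie subgroup that preserves $V$ and acts on it smoothly and properly. We equip $V$ with a complete $K$-invariant metric.

A *normal covering* of $P$ consists of:

- symmetric transversals $(V_\alpha,K_\alpha)$ which together meet every $\varphi$-orbit;
- an admissible pair $(x_\alpha,x'_\alpha)$ in each $V_\alpha$;
- smooth lifts $\tau_\alpha\colon\nu_{x_\alpha}\to P$ and $\tau'_\alpha\colon\nu_{x'_\alpha}\to P$ of the exponential maps, which are its patches.

The lifts exist because vector spaces are contractible. By Lemma 3.5, every family of symmetric transversals meeting all orbits can be completed to a normal covering.

## 4 Characterization of Invariant Connections

### 4.1 The Wall Condition

Let a compact Lie group $L$ act orthogonally on $\mathbb R^k$, $k\ge2$, and transitively on the unit sphere. Let $L_1$ be the stabilizer of $e_1$, and let $U$ be a finite-dimensional $L$-module.

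Evaluation at $e_1$ identifies the equivariant maps $S^{k-1}\to U$ with $U^{L_1}$. The spherical Laplacian preserves this finite-dimensional space, and its eigenspaces give a finite decomposition
$$U^{L_1}=\bigoplus_{j\ge0}U_j.$$
Each $u\in U_j$ is the value at $e_1$ of a unique equivariant harmonic polynomial $H_u\colon\mathbb R^k\to U$, homogeneous of degree $j$. The next lemma is the cohomogeneity one criterion of [3], with parameters.

**Lemma 4.1.** *Let $F(v,y)\in U$ be smooth and $L$-equivariant for small $(v,y)\in\mathbb R^k\times\mathbb R^{c-1}$ with $v\ne0$. Write $f(r,y)=F(re_1,y)=\sum_jf_j(r,y)$ with $f_j\in U_j$, and assume that $rf$ extends smoothly to $r=0$. Then $F$ extends smoothly to $v=0$ iff $f_j(r,y)=O(|r|^j)$ as $r\to0$, for all $j$ and $y$.*

*Proof.* By equivariance, $F(v,y)=\sum_jH_{f_j(|v|,y)}(v/|v|)$. Taking $v=-re_1$ shows that $f_j(-r,y)=(-1)^jf_j(r,y)$.

If the estimates hold, then $r^{-j}f_j$ is smooth and even in $r$. By Whitney's theorem [18], it equals $h_j(r^2,y)$ with $h_j$ smooth. Thus $F(v,y)=\sum_jH_{h_j(|v|^2,y)}(v)$ is smooth.

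Conversely, let $F$ be smooth. On spheres, the terms of degree less than $j$ in its Taylor series in $v$ contain only harmonics of degree less than $j$. Hence $f_j=O(|r|^j)$. ∎

Now let $m$ be a wall point of a symmetric transversal $(V,K)$, with $k\ge2$ in (2), and put $L=K_m$. Choose $p\in\pi^{-1}(m)$ and define $\phi\colon L\to S$ by $lp=p\phi(l)$. Averaging over $L$ gives an $L$-invariant connection on the pullback of $P$ to $\nu_m$. Radial parallel transport of $p$ then yields a lift $\chi\colon\nu_m\to P$ of $\exp_m$ with
$$l\,\chi(w)=\chi(lw)\,\phi(l).\tag{4}$$
Let $U=\operatorname{Hom}(\mathfrak g\oplus\nu_m,\mathfrak s)$, with the action
$$(lu)(X,w)=\operatorname{Ad}_{\phi(l)}u(\operatorname{Ad}_{l^{-1}}X,l^{-1}w).$$
Choose $X_2,\dots,X_k\in\mathfrak l$ with $X_ie_1=e_i$.

Let $\hat\psi$ be a smooth fibrewise linear map on the patch $\hat\tau(r,y)=\chi(re_1,y)$. For $r\ne0$, define $f(r,y)\in U$ by
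$$f=\hat\psi\ \text{ on }\ \mathfrak g\oplus\mathbb Re_1\oplus\mathbb R^{c-1},\qquad f(0,e_i)=\frac{\hat\psi(X_i,0)-d\phi(X_i)}{r}\quad(2\le i\le k).\tag{5}$$

**Definition 4.2.** The map $\hat\psi$ fulfils the *wall condition* iff

(iii) $f=\sum_jf_j$ with $f_j\in U_j$ and $f_j(r,y)=O(|r|^j)$ as $r\to0$, for all $j$ and all small $y$.

For $k=1$ there is no condition.

Let $\tau$ be a lift of $\exp|_{\nu_x}$. At a simple crossing, (3) gives $\hat\tau=q\cdot(\tau\circ\kappa)$ for a smooth map $q$. A map $\psi$ on the patch $\tau$ fulfils (iii) there iff its transform $\hat\psi$ under (1) does.

Since $rf$ is smooth and only finitely many $U_j$ are non-zero, the estimates in (iii) are finitely many affine equations for the $r$-derivatives of $\hat\psi$ at $r=0$.

**Lemma 4.3.** *Let $m$ be a wall point of $(V,K)$. Let $\omega$ be an invariant connection over an open invariant set containing $\exp_m(v,y)$ for all small $(v,y)$ with $v\ne0$. Assume that $\omega$ is smooth along $(r,y)\mapsto\exp_m(re_1,y)$ at $0$. Then $\omega$ is smooth along $V$ at $m$ iff the extension $\hat\psi$ of $\psi^\omega_{\hat\tau}$ fulfils (iii).*

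*Proof.* The map $K\times\nu_m\to V$ is a submersion near $(e,0)$. By Remark 2.4, smoothness along $V$ at $m$ is therefore equivalent to smoothness along $\exp|_{\nu_m}$ at $0$. For $k=1$, this is the hypothesis.

For $k\ge2$, regard $F=\psi^\omega_\chi$ as a $U$-valued function. It is $L$-equivariant by (1) and (4). Differentiating (4) in $l$ gives
$$F(w)(X,0)=F(w)(0,Xw)+d\phi(X)\qquad(X\in\mathfrak l).$$
So $F(re_1,y)$ is the function $f$ in (5), and Lemma 4.1 applies. ∎

In particular, the validity of (iii) in this situation does not depend on the choices made.

### 4.2 Reconstruction of Invariant Connections

**Proposition 4.4.** *Let $(V,K)$ be a symmetric transversal and $x\in V_0$. Let $\omega$ be an invariant connection over an open invariant set $M^\circ$ with $V\cap M^\circ$ dense in $V$. Assume that*

- *$\omega$ is smooth along $\exp|_{\nu_x}$, and*
- *$\omega$ is smooth along $V$ at $\exp\xi$ for all $\xi\in\nu_x$ outside a thin set.*

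*Then $\omega$ is smooth along $V$.*

*Proof.* Let $A$ be the set of points at which $\omega$ is not smooth along $V$. It is closed and $K$-invariant. By the second assumption,
$$E^{-1}(A)=K/K_x\times\big(\nu_x\cap\exp^{-1}A\big)$$
is thin. By the first assumption and Remark 2.4, $\omega$ is smooth along $E$.

Let $\tau$ be a section of $P$ over an open set $\Omega\subseteq V$. By density, the local extensions of $\psi^\omega_\tau$ glue over $\Omega\setminus A$. The result consists of a $\operatorname{Hom}(\mathfrak g,\mathfrak s)$-valued function and an $\mathfrak s$-valued 1-form.

Their pullbacks by $E$ agree with $\psi^\omega_{\tau\circ E}$ on $E^{-1}(\Omega\cap M^\circ)$. This set is dense in $E^{-1}(\Omega)$, because $E$ is a local diffeomorphism on a dense open set. Hence the pullbacks extend smoothly to $E^{-1}(\Omega)$. Proposition 3.3, applied to the components, gives $A\cap\Omega=\emptyset$. ∎

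**Theorem 4.5.** *Let $(G,\Phi)$ be any Lie group of automorphisms of $P$, and fix a normal covering. Then*
$$\omega\mapsto\{\psi^\omega_{\tau_\alpha},\psi^\omega_{\tau'_\alpha}\}$$
*is a bijection from the invariant connections onto those reduced connections $\{\psi_\alpha,\psi'_\alpha\}$ for which each $\psi_\alpha$ fulfils (iii) at the simple crossings in $\nu_{x_\alpha}$.*

*Proof.* The reduction of an invariant connection fulfils (iii) by Lemma 4.3.

Conversely, let a reduced connection with (iii) be given. Let $M^\circ$ be the union of the $G$-orbits through the points $\exp\xi$, where $\xi$ runs over the non-focal vectors of all patches. Near such a $\xi$, the exponential map is an injective immersion transversal to the $K_\alpha$-orbits in $V_\alpha$. It is therefore transversal to the $G$-orbits in $M$, and $M^\circ$ is open. By Sard's theorem, $V_\alpha\cap M^\circ$ is dense in $V_\alpha$, so $M^\circ$ is dense in $M$.

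Apply Theorem 2.2 to $P|_{M^\circ}$, covered by small open sets of non-focal vectors. We obtain a unique invariant connection $\omega$ over $M^\circ$ that induces the given maps at all non-focal vectors. These vectors are dense by Lemma 3.2, so $\omega$ induces the given maps wherever it is defined. In particular, $\omega$ is smooth along $\exp|_{\nu_{x_\alpha}}$.

The connection $\omega$ is smooth along $V_\alpha$ at the points of $M^\circ$. By (3), (iii) and Lemma 4.3, it is also smooth along $V_\alpha$ at $\exp\xi$ for every simple crossing $\xi\in\nu_{x_\alpha}$. By admissibility, this accounts for all $\xi$ outside a thin set. Proposition 4.4 now shows that $\omega$ is smooth along each $V_\alpha$.

By Remark 2.4, $\omega$ extends uniquely to an invariant connection on $P$. By continuity, the extension induces the given reduced connection. Uniqueness over $M^\circ$ and density of $M^\circ$ give injectivity. ∎

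If each $K_\alpha$ is trivial and each $V_\alpha$ is a flat Euclidean space, there are no focal vectors and no walls, and one may take $\tau'_\alpha=\tau_\alpha$. This is Theorem 2.2 for coverings by sections.

## 5 Particular Cases and Applications

From now on, $M$ is connected and $c$ is the least codimension of a $\varphi$-orbit.

### 5.1 Compact Stabilizers

**Case 5.1 (Proper Actions).** *Let $\varphi$ be proper, fix a complete invariant metric, and let $x$ be generic.*

1. *For almost every $x'$, the invariant connections are in bijection with the reduced connections on $\nu_x\sqcup\nu_{x'}$ that fulfil (iii) at the simple crossings in $\nu_x$.*
2. *An invariant connection over the principal stratum $M_0$ extends to $P$ iff it is smooth along $\exp|_{\nu_x}$ and fulfils (iii) at the simple crossings.*

*Proof.* The pair $(M,G)$ is a symmetric transversal. Part 1 follows from Lemma 3.5 and Theorem 4.5. Part 2 follows from Lemma 4.3 and Proposition 4.4 with $M^\circ=M_0$. ∎

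The points $x$ and $x'$ depend only on the action on $M$ and the metric. They work for all bundles and all lifts of $\varphi$.

**Case 5.2 (Compact Stabilizers).** *If all stabilizers of $\varphi$ are compact, there is a countable normal covering whose patches all have dimension $c$.*

*Proof.* For $m\in M$, let $K=G_m$ and choose a $K$-invariant metric on $M$. Let $V$ be the image under $\exp_m$ of a small ball in $(\mathfrak g\cdot m)^\perp$. If $\mathfrak g=\mathfrak k\oplus\mathfrak n$, then $T_vM=\mathfrak n\cdot v\oplus T_vV$ for all $v\in V$.

Hence $(V,K)$ is a symmetric transversal, and the codimension of $Gv$ in $M$ equals that of $Kv$ in $V$. On the open set $GV$, the codimension of the $G$-orbits is therefore at least the cohomogeneity of $(V,K)$, with equality on a dense open subset. As $M$ is connected, this cohomogeneity is independent of $m$ and equals $c$. Countably many of the sets $GV$ cover $M$. ∎

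The wall condition can be traded for one more dimension. For $c=1$, the following is a variant of the two-plane criterion of [15].

**Case 5.3 (No Wall Condition).** *If all stabilizers are compact, there is a countable family of patches of dimension at most $c+1$ for which the invariant connections are in bijection with all reduced connections.*

*Proof.* Take the covering of Case 5.2, and cover its simple crossings with $k\ge2$ by countably many charts (3). For each chart, add as patches the restrictions of $\chi$ to the corresponding neighbourhoods of $0$ in $\Pi\oplus\mathbb R^{c-1}$. Here $\Pi$ runs over a countable dense set of the planes in $\mathbb R^k$ containing $e_1$.

A reduced connection for the enlarged family defines $\omega$ over $M^\circ$ as in the proof of Theorem 4.5. Where $v\ne0$, the new patches lie over $M^\circ$, and (i) and (ii) force their maps to be those induced by $\omega$. So it suffices to verify (iii).

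Let $F=\psi_\chi^\omega$ and fix $y$. Since $rf$ is smooth, $F(v,y)$ has an asymptotic expansion $\sum_{i\ge-1}F_i(v)$. Each $F_i$ is equivariant, smooth on $\mathbb R^k\setminus\{0\}$, and positively homogeneous of degree $i$.

If $w\in\Pi\oplus\mathbb R^{c-1}$, then $F(\cdot,y)(X,w)$ extends smoothly over $0\in\Pi$. So $h=F_i(\cdot)(X,w)$ is a homogeneous polynomial of degree $i$ on $\Pi$, which for $i=-1$ means zero. By continuity and equivariance, this holds for all planes $\Pi\subseteq\mathbb R^k$ with $w\in\Pi\oplus\mathbb R^{c-1}$.

Given $(X,w)$, choose $a\ne0$ such that the $\mathbb R^k$-component of $w$ is a multiple of $a$. On the hyperplane $a+a^\perp$, the function $h$ is smooth, and it is polynomial of degree at most $i$ on each line through $a$. It therefore equals its Taylor polynomial at $a$. The homogenization of that polynomial to degree $i$ agrees with $h$ on every plane containing $a$.

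Thus $F_{-1}=0$, and each $F_i$ with $i\ge0$ is a homogeneous polynomial of degree $i$. Consequently $F_i(e_1)\in\bigoplus_{j\le i}U_j$, which is (iii). ∎

### 5.2 Polar Actions

Let $\varphi$ be proper and isometric for a complete metric. A *section* is a connected closed submanifold $\Sigma$ that meets every orbit, and always orthogonally. By [12], $\Sigma$ is totally geodesic of dimension $c$, its principal points are dense in it, and $T_m\Sigma$ is a section of the slice representation at each $m\in\Sigma$. Near a wall point $m\in\Sigma$, it is thus parametrized by $\exp_m(re_1,y)$ for a suitable $e_1$.

**Case 5.4 (Polar Actions).** *Take as patches local sections of $P$ over an open covering of $\Sigma$. Then the invariant connections are in bijection with the reduced connections that fulfil (iii) at the wall points of $\Sigma$.*

*Proof.* Condition (iii) is necessary by Lemma 4.3. Conversely, Theorem 2.2 gives a unique $\omega$ over $M_0$, which is smooth along $\Sigma$. By Lemma 4.3, it extends over all wall points.

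The generic points form an invariant set, so some $x\in\Sigma$ is generic. As $\exp(\nu_x)=\Sigma$, Proposition 4.4 extends $\omega$ to $P$. By density, the extension induces the given maps. ∎

**Example 5.5 (Adjoint Actions).** Let a compact connected group $G$ act on $P=\mathfrak g\times S$ by $g(v,s)=(\operatorname{Ad}_gv,\phi(g)s)$, where $\phi\colon G\to S$ is a homomorphism. The invariant connections correspond to the smooth equivariant maps $F\colon\mathfrak g\to U:=\operatorname{Hom}(\mathfrak g,\mathfrak s)$.

Let $T$ be a maximal torus. The wall points in $\mathfrak t$ lie on exactly one root hyperplane $\ker\alpha$. There $\mathbb R^k=\mathfrak{su}(2)_\alpha$, and $U_j$ is the spin $j$ part of $U^T$.

We apply Lemma 4.1 to $F$ on the slices, and then Proposition 4.4. This shows that the restrictions $F|_{\mathfrak t}$ are exactly the smooth Weyl-equivariant maps $\mathfrak t\to U^T$ whose spin $j$ component for $\mathfrak{su}(2)_\alpha$ is divisible by $\alpha^j$, for all $\alpha$ and $j$. This is a smooth counterpart of [10, Theorem 2].

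The case $G=S=\mathrm{SU}(2)$, $\phi=\mathrm{id}$ is the spherical symmetry treated in [6] with a three-dimensional patch. Here
$$F(re_1)=\begin{pmatrix}a(r)&0&0\\0&b(r)&-h(r)\\0&h(r)&b(r)\end{pmatrix}$$
with $a,b$ even and $h$ odd. The wall condition is the single equation $a(0)=b(0)$.

This equation does not follow from (i) and (ii). The choice $a=1$, $b=h=0$ gives the reduced connection $\psi(X,\lambda\partial_r)=X+\lambda e_1$, whereas the corresponding $F(v)=vv^T/|v|^2$ has no limit at $0$.

### 5.3 Sharpness

**Remark 5.6.** If $\dim N<c$ and $b\colon N\to M$ is smooth, then $G\times N\to M$, $(g,n)\mapsto g\,b(n)$, is nowhere a submersion. By Sard's theorem, countably many such patches miss almost every point's orbit. So the dimension $c$ is optimal.

The second patch in Case 5.1.1 cannot be omitted in general. Let $G$ be trivial, let $M$ be the round 2-sphere, and let $P=M\times\mathrm U(1)$ with fibre angle $\theta$. In polar coordinates at the antipode of $x$, let $h$ be $r^2\cos4\vartheta$ times a radial cut-off function. Then $h$ is $C^1$ but not smooth, while $h\circ\exp_x$ is smooth. Hence $d\theta+dh$ defines a reduced connection on $\nu_x$ that no smooth connection induces.

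Finally, we show that no reduction of the patch dimension is possible for general actions.

**Example 5.7 (Non-compact Stabilizers).** Let $G=\mathbb R^n$ act on $M=\mathbb R^n$ by the flows of the commuting complete vector fields $X_i=e^{-1/v_i^2}\partial_i$. There are $3^n$ orbits, and $c=0$. Let $b_\alpha\colon N_\alpha\to M$ be any countable family of smooth maps with $\dim N_\alpha<n$ that meets every orbit.

*There is a lift of the action to $M\times\mathrm U(1)$ and a reduced connection on the patches $(b_\alpha,1)$ which is not induced by an invariant connection.*

To see this, cover $\bigsqcup_\alpha N_\alpha$ by the interiors of a sequence of closed coordinate balls. Let $C_j$ be the image of the first $j$ balls. Its $\epsilon$-neighbourhood has volume $O(\epsilon)$. We can therefore choose small numbers $\rho_j>0$ with $\rho_{j+1}<\rho_j/10$, and points $p_j\in[\rho_j,2\rho_j]^n$ with $\operatorname{dist}(p_j,C_j)>\rho_j^{n+1}$.

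For a non-zero bump function $\beta$ supported in the unit ball, put
$$h(v)=\sum_j\beta\big(\rho_j^{-n-1}(v-p_j)\big).$$
Then $h$ is smooth off $0$, and $dh$ is unbounded near $0$ in the open orbit $(0,\infty)^n$. On the $j$-th support, each derivative of $h$ is bounded by a power of $1/\rho_j$. Hence the functions $X_ih$ extend smoothly to $M$ and are flat at $0$.

The fields $\hat X_i=X_i+(X_ih)\partial_\theta$ are complete and commute, so they define a lift of the action. Put $\omega=d\theta-dh$, with $d_0h:=0$. This discontinuous form is invariant, also over $0$, where the $\hat X_i$ are flat. Therefore
$$\psi_\alpha(X,w)=-dh\big(db_\alpha(w)\big)$$
fulfils (i) and (ii). It is smooth, because each point of $N_\alpha$ has a neighbourhood whose image meets only finitely many of the supports.

A smooth invariant connection inducing $\{\psi_\alpha\}$ would annihilate all $\hat X_i$ over $(0,\infty)^n$. It would thus coincide there with $\omega$, which is impossible because $dh$ is unbounded near $0$.

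## 6 Summary

- For every Lie group of automorphisms, a transversal submanifold with a proper symmetry of cohomogeneity $c$ can be replaced by two $c$-dimensional patches and the wall condition (Theorem 4.5).
- For proper actions, a single normal space decides whether an invariant connection on the principal stratum extends (Case 5.1). For polar actions, a section carries the whole description (Case 5.4).
- For compact stabilizers, the patch dimension equals the cohomogeneity, which is optimal (Case 5.2 and Remark 5.6). With one more dimension, Hanusch's two conditions suffice (Case 5.3).
- For general actions, the dimension required by transversality cannot be lowered (Example 5.7).
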